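\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lem}{\mathcal{L}^n}
\newcommand{\DM}{\mathcal{DM}^1}
\newcommand{\W}{W^{1,\infty}}
\newcommand{\tf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\ba}{ba}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\title{The divergence theorem on Borel sets by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

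\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Gauss-Green formula of Sch\"onherr and Schuricht
for integrable vector fields with divergence measure on arbitrary Borel sets.
Truncating the test function gives one inequality, and the Hahn-Banach theorem
turns this inequality into the formula. The three cases of the original
theorem are obtained together and in a stronger form. The scalar measure can
always be concentrated at the boundary, with no geometric hypothesis, and the
vector measure has the density $\theta F$, where $F$ is the given field and
$0\le\theta\le1$. The same argument represents general trace functionals with
optimal norm.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\label{int}

The Gauss-Green formula says that, for a smooth vector field $F$ and a smooth
bounded domain $\Omega\subset\R^n$, the quantity
\begin{equation}\label{int-T}
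  T_F(\tf) := \int_\Omega \tf\,d\divv F + \int_\Omega F\cdot D\tf\,d\lem
\end{equation}
is the flux of $\tf F$ through $\partial\Omega$. The definition of $T_F$ needs
very little regularity. It makes sense whenever $\Omega$ is a Borel subset of a
bounded open set $U$, the test function $\tf$ lies in $\W(U)$, and $F$ lies in
the space $\DM(U)$ of integrable vector fields whose distributional divergence
is a finite Radon measure. One would like to know what replaces the flux
integral in this generality.

For bounded fields there is a bounded normal trace on the boundary (cf.\
Anzellotti \cite{anz} and Chen-Frid \cite{cf} for Lipschitz boundaries, and
Chen-Torres \cite{ct} and \v Silhav\'y \cite{s05} for sets of finite
perimeter). For unbounded fields $T_F$ may fail to be a measure. On open sets
it is still a functional on the Lipschitz functions on $\partial\Omega$ (cf.\
\v Silhav\'y \cite{s09}) and a limit of fluxes through approximating surfaces
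(cf.\ Chen-Comi-Torres \cite{cct}, Chen-Irving-Torres \cite{cit}). Irving
\cite{irv} used Smirnov's decomposition into curves to show that, for every
Borel set, this functional belongs to the Arens-Eells space of
$\partial\Omega$. Conditions for a representation by a measure are compared by
Irving-Sharif \cite{is}.

If $\partial\Omega$ meets $\partial U$, a function in $\W(U)$ need not have
boundary values at all. Sch\"onherr and Schuricht \cite{ss} deal with this by
finitely additive measures, which can live arbitrarily close to a set without
charging it (cf.\ also their book \cite{book} and, for bounded fields, Ruf
\cite{ruf}). Their main theorem, the first result of \cite[Section~4.1]{ss},
reads as follows. Let $N$ be the part of $U$ at distance less than $\delta$
from $\partial\Omega$. Then there are bounded finitely additive measures
$\lambda_F$ and $\mu_F$, vanishing on Lebesgue null sets and having core in
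$\overline N$, such that
\begin{equation}\label{int-ss}
  T_F(\tf) = \divv(\tf F)(\Omega)
  = \int_N \tf\,d\lambda_F + \int_N D\tf\,d\mu_F
  \quad\text{for all } \tf\in\W(U)\,.
\end{equation}
Besides this general case (G), the theorem has two special cases. Here
$\|\tf\|_{\partial\Omega}$ is the limit of the essential suprema of $|\tf|$
over shrinking neighborhoods of $\partial\Omega$.
\begin{itemize}
\item[(L)] If $\max\{\|\tf\|_{\partial\Omega},\|D\tf\|_{L^\infty(N)}\}$ is an
equivalent norm on $\W(N)$, then $\lambda_F$ can be taken with core in
$\partial\Omega$.
\item[(C)] If, moreover, all functions in $\W(N)$ extend continuously to
$\partial\Omega$, then $\lambda_F$ can be replaced by a Radon measure on
$\partial\Omega$.
\end{itemize}
The proof in \cite[Sections~3.2--3.4]{ss} first shows that $T_F$ vanishes on
functions that vanish near $\partial\Omega$. A cut-off and a Hahn-Banach
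extension transfer $T_F$ to $\W(N)$. This space is embedded in one of three
product spaces, one of which involves a quotient of $L^\infty$. The duals of
these spaces are identified, and the functional is composed with the inverse of
the embedding and extended again. The hypotheses in (L) and (C) make that
inverse bounded, and they are verified by means of curves joining points of $N$
to the boundary. We know of no other proof of the theorem. (Our comparisons
refer to \cite{ss}; we did not have access to the text of \cite{book}.)

We replace this construction by the inequality
\begin{equation}\label{int-key}
  T_F(\tf) \le c_\delta\,\|\tf\|_{\partial\Omega}
  + \int_{\Omega\cap N} (F\cdot D\tf)^+\,d\lem \,.
\end{equation}
The point is that the size of $\tf$ away from the boundary never has to be
estimated. We cut $\tf$ off at a tent over $\partial\Omega$ whose height
slightly exceeds $\|\tf\|_{\partial\Omega}$. This changes nothing near
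$\partial\Omega$, so it does not change $T_F(\tf)$, and inserting the truncated
function in \eqref{int-T} gives \eqref{int-key}. The Hahn-Banach theorem then
splits $T_F$ according to the two terms on the right hand side. We need no
function space on $N$, no quotient space, no inverse operator, and no
distinction of cases. The conclusion of (L) turns out to hold for every Borel
set, and $\mu_F$ is an ordinary measure with density $\theta F$.

From \cite{ss} we keep the setting, the seminorm $\|\cdot\|_{\partial\Omega}$,
the use of the dual of $L^\infty$, and the locality of $T_F$ (cf.\ also
\cite{s09,cct}), which we prove again. It is observed in the introduction of
\cite{ss} that a cut-off function $\chi$ represents $T_F$ by the pair
$(\divv(\chi F),\chi F)$. That shortcut leaves the scalar measure spread over
$N$, so it gives neither (L) nor (C). Both of our tools are classical.
Truncation is the usual way to show that a continuous Sobolev function with
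zero boundary values lies in $W^{1,p}_0$ (cf.\ Brezis
\cite[Theorem~9.17]{brezis}), and extension along $\tf\mapsto(\tf,D\tf)$ is the
usual way to describe the dual of a Sobolev space (cf.\ Adams
\cite[Theorem~3.8]{adams}). Our contribution is to combine them through
\eqref{int-key}.

Section~\ref{pm} lists the textbook facts that we use. Section~\ref{dt}
contains the divergence theorem and its proof. Section~\ref{gt}, which is not
needed for that proof, applies the same idea to the general traces of
\cite{ss} and to the criteria for removing $\delta$ or $\mu_F$ from
\eqref{int-ss}. No result of \cite{ss} is used.

\medskip

\textit{Notation}.
Throughout, $U\subset\R^n$ is open and bounded and $\lem$ is Lebesgue measure.
We write $\chi_B$ for the characteristic function of $B$, $|\cdot|$ for the
Euclidean norm, and $t^\pm=\max\{\pm t,0\}$. For a nonempty compact set
$\Gamma\subset\overline U$ and $u\in L^\infty(U,\R^m)$ we put
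\begin{gather*}
  \rho := \dist(\cdot,\Gamma)\,, \qquad
  \Gamma_\eps := \{x\in\R^n \mid \rho(x)<\eps\}\,, \\
  \|u\|_{\Gamma,\eps} := \|u\|_{L^\infty(\Gamma_\eps\cap U)}\,, \qquad
  \|u\|_\Gamma := \lim_{\eps\downarrow0}\|u\|_{\Gamma,\eps}\,.
\end{gather*}
A statement holds \emph{near} $\Gamma$ if it holds on $\Gamma_\eps\cap U$ for
some $\eps>0$. The norm of $\W$ is $\max\{\|\tf\|_\infty,\|D\tf\|_\infty\}$.

\section{Preliminaries}
\label{pm}

We identify each $\tf\in\W(U)$ with its locally Lipschitz representative.
Conversely, a bounded locally Lipschitz function with essentially bounded
gradient lies in $\W(U)$. For locally Lipschitz $\tf$ and $\psi$ one has
\begin{equation}\label{pm-grad}
  D\tf = D\psi \quad \lem\text{-a.e.\ on } \{\tf=\psi\}
\end{equation}
(cf.\ \cite[Sections~3.1 and 4.2]{eg}). In particular, $\W(U)$ is closed under
maxima and minima.

Let $\ba(U)$ be the space of bounded finitely additive real measures on the
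Borel subsets of $U$ that vanish on $\lem$-null sets. Integration identifies
$\ba(U)^m$ with the dual of $L^\infty(U,\R^m)$, and the total variation
satisfies
\begin{equation}\label{pm-var}
  |\lambda|(B) = \sup\Big\{\int_U u\,d\lambda \;\Big|\;
  u\in L^\infty(U,\R^m),\ |u|\le\chi_B\Big\}\,,
  \qquad \|\lambda\|=|\lambda|(U)
\end{equation}
(cf.\ \cite{yh} or \cite[IV.8.16]{ds}; take components for $m>1$, and use the
density of simple functions for \eqref{pm-var}). The \emph{core} of $\lambda$
consists of all $x\in\R^n$ such that $|\lambda|(V\cap U)>0$ for every open
$V\ni x$. Since $\overline U\setminus\Gamma_\eps$ is compact, a finite covering
shows that
\begin{equation}\label{pm-core}
  \core\lambda\subset\Gamma \quad\Longleftrightarrow\quad
  |\lambda|(U\setminus\Gamma_\eps)=0 \ \text{ for all } \eps>0\,.
\end{equation}
In this case an integral with respect to $\lambda$ has the same value over $U$
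and over any $\Gamma_\eps\cap U$.

We use the Hahn-Banach theorem (cf.\ \cite[Theorem~1.1]{brezis}) in the
following form.
\begin{itemize}
\item[(HB)] \emph{Let $X,Y$ be real vector spaces, let $S:X\to Y$ and
$T:X\to\R$ be linear, and let $p:Y\to\R$ be sublinear with $T\le p\circ S$.
Then $T=\ell\circ S$ for some linear $\ell:Y\to\R$ with $\ell\le p$.}
\end{itemize}
Indeed, $Sx=0$ gives $\pm Tx\le0$. So $Sx\mapsto Tx$ is well defined on $S(X)$,
and $\ell$ is an extension of it dominated by $p$.

\begin{lemma}\label{pm-s1}
Let $\Gamma\subset\overline U$ be nonempty and compact, let $c\ge0$, and let
$\ell$ be a linear functional on $L^\infty(U,\R^m)$ with
$\ell\le c\,\|\cdot\|_\Gamma$. Then $\ell$ is given by some
$\lambda\in\ba(U)^m$ with $\core\lambda\subset\Gamma$ and $\|\lambda\|\le c$.
Moreover, there is an $\R^m$-valued Radon measure $\sigma$ on $\Gamma$ such
that
\begin{equation}\label{pm-radon}
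  \int_U u\,d\lambda = \int_\Gamma u\,d\sigma
  \quad\text{for all bounded continuous } u:U\cup\Gamma\to\R^m\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\ell(u)|\le c\|u\|_\infty$, and $\ell(u)=0$ if $u$ vanishes near
$\Gamma$. Thus the first assertion follows from \eqref{pm-var} and
\eqref{pm-core}. For $u$ as in \eqref{pm-radon}, compactness of $\Gamma$ gives
$\|u\|_\Gamma\le\max_\Gamma|u|$. By (HB) with
$Su=u_{|\Gamma}\in C(\Gamma,\R^m)$, the value $\ell(u)$ is therefore a bounded
linear functional of $u_{|\Gamma}$, and the Riesz representation theorem
provides $\sigma$.
\end{proof}

\section{The divergence theorem}
\label{dt}

In this section $\Gamma=\partial\Omega$, so that $\rho$ is the distance to
$\partial\Omega$. We leave aside the trivial case $\Omega=\emptyset$.

\begin{theorem}\label{dt-s1}
Let $U\subset\R^n$ be open and bounded, let $\Omega\subset U$ be a nonempty
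Borel set, let $F\in\DM(U)$, and let $\delta>0$. Put
\begin{equation*}
  A := \Omega\cap(\partial\Omega)_\delta\,, \qquad
  c_\delta := |\divv F|(A) + \frac1\delta\int_A|F\cdot D\rho|\,d\lem\,.
\end{equation*}
Then there are a measure $\lambda_F\in\ba(U)$ with
$\core\lambda_F\subset\partial\Omega$ and $\|\lambda_F\|\le c_\delta$ and a
Borel function $\theta:A\to[0,1]$ such that
\begin{equation}\label{dt-gg}
  T_F(\tf) = \divv(\tf F)(\Omega)
  = \int_U\tf\,d\lambda_F + \int_A\theta\,F\cdot D\tf\,d\lem
\end{equation}
for all $\tf\in\W(U)$. Moreover, there is a Radon measure $\sigma_F$ on
$\partial\Omega$ such that
$\int_U\tf\,d\lambda_F=\int_{\partial\Omega}\tf\,d\sigma_F$ whenever $\tf$
extends continuously to $U\cup\partial\Omega$.
\end{theorem}

\noindent
This contains all cases of the theorem of Sch\"onherr and Schuricht. The
measure $\mu_F(B):=\int_{A\cap B}\theta F\,d\lem$ belongs to $\ba(U)^n$. Both
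$|\lambda_F|$ and $|\mu_F|$ vanish outside $N=(\partial\Omega)_\delta\cap U$.
Hence their cores lie in $\overline N$ and \eqref{dt-gg} is \eqref{int-ss}. The
conclusion of (L) holds unconditionally, and that of (C) holds as soon as the
test functions have continuous boundary values.

\begin{proof}[Proof of Theorem~\ref{dt-s1}]
(a) \emph{Locality.} If $\psi\in\W(U)$ has compact support in $U$, then
\begin{equation}\label{dt-def}
  \int_U\psi\,d\divv F + \int_U F\cdot D\psi\,d\lem = 0\,.
\end{equation}
For smooth $\psi$ this is the definition of $\divv F$. In general we mollify
$\psi$; the mollifications converge uniformly, and their gradients converge
boundedly $\lem$-a.e. The choice $\psi=\eta\tf$ with $\eta\in C_c^\infty(U)$
gives $\divv(\tf F)=\tf\divv F+F\cdot D\tf\,\lem$, and hence the first equality
in \eqref{dt-gg}.

Suppose that $\tf\in\W(U)$ vanishes on $\Gamma_\eps\cap U$. The function
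$\chi_\Omega\tf$ equals $\tf$ on $\Int\Omega$ and vanishes outside the compact
set $\overline\Omega\setminus\Gamma_\eps\subset\Int\Omega$. So it is locally
Lipschitz with compact support in $U$, and its gradient is $\chi_\Omega D\tf$
by \eqref{pm-grad}. Inserting it in \eqref{dt-def}, we find that
\begin{equation}\label{dt-loc}
  T_F(\tf)=0 \quad\text{if $\tf$ vanishes near $\Gamma$.}
\end{equation}

(b) \emph{Truncation.} Let $\tf\in\W(U)$ be arbitrary, let $a>\|\tf\|_\Gamma$,
and put
\begin{equation*}
  h := a\,(1-\rho/\delta)^+\,, \qquad
  \psi := \max\{-h,\min\{\tf,h\}\}\in\W(U)\,.
\end{equation*}
For small $\eps>0$ we have $\|\tf\|_{\Gamma,\eps}<a(1-\eps/\delta)$. As $\tf$
is continuous, this gives $|\tf|<h$ and $\psi=\tf$ everywhere on the open set
$\Gamma_\eps\cap U$. Hence $T_F(\tf)=T_F(\psi)$ by \eqref{dt-loc}.

On $\Omega\setminus A$ we have $\psi=0$, and so $D\psi=0$ a.e.\ by
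\eqref{pm-grad}. On $A$ we have $|\psi|\le a$, and at each point $\psi$ agrees
with $\tf$, $h$, or $-h$. By \eqref{pm-grad} again, $D\psi$ agrees a.e.\ on $A$
with $D\tf$ or $\pm\frac a\delta D\rho$. Therefore
\begin{equation*}
  T_F(\psi) \le a\,|\divv F|(A)
  + \int_A\Big(\frac a\delta\,|F\cdot D\rho| + (F\cdot D\tf)^+\Big)\,d\lem\,.
\end{equation*}
Letting $a\downarrow\|\tf\|_\Gamma$, we obtain
\begin{equation}\label{dt-key}
  T_F(\tf) \le c_\delta\,\|\tf\|_\Gamma + \int_A(F\cdot D\tf)^+\,d\lem\,.
\end{equation}

(c) \emph{Splitting.} By \eqref{dt-key} we can apply (HB) with
$Y=L^\infty(U)\times L^1(A)$ and
\begin{equation*}
  S\tf=\big(\tf,(F\cdot D\tf)_{|A}\big)\,, \qquad
  p(u,v)=c_\delta\,\|u\|_\Gamma+\int_A v^+\,d\lem\,.
\end{equation*}
Thus $T_F(\tf)=\ell(\tf,0)+\ell(0,F\cdot D\tf)$ with a linear functional
$\ell\le p$. In particular,
\begin{equation*}
  \ell(u,0)\le c_\delta\,\|u\|_\Gamma\,, \qquad
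  -\int_A v^-\,d\lem \le \ell(0,v) \le \int_A v^+\,d\lem\,.
\end{equation*}
Lemma~\ref{pm-s1}, applied to $\ell(\cdot,0)$, gives $\lambda_F$ and
$\sigma_F$. The functional $\ell(0,\cdot)$ on $L^1(A)$ is positive and has norm
at most one. Since $L^1(A)^*=L^\infty(A)$, it equals
$v\mapsto\int_A\theta v\,d\lem$ with $0\le\theta\le1$. This proves
\eqref{dt-gg}.
\end{proof}

\begin{remark}\label{dt-s2}
(1) Let $\lem(\Omega\cap\partial\Omega)=0$, as is the case for open $\Omega$.
Then $\|\mu_F\|\le\int_A|F|\,d\lem$ tends to zero with $\delta$. If also
$c:=\liminf_{\delta\downarrow0}c_\delta$ is finite, then \eqref{dt-key} gives
$T_F\le c\,\|\cdot\|_{\partial\Omega}$. By (HB) and Lemma~\ref{pm-s1}, formula
\eqref{dt-gg} then holds with $\theta=0$ and some $\lambda_F$ with core in
$\partial\Omega$. For open sets and Lipschitz test functions this criterion is
due to \v Silhav\'y \cite[Theorem~2.4]{s09}, and a variant for $\W(U)$ is in
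\cite[Section~4.1]{ss}.

(2) As in \cite[Section~4.3]{ss}, a function $f\in BV(U)$ is treated through
the fields $fe_1,\dots,fe_n$, where $e_k$ are the coordinate vectors. Adding
the $n$ formulas, we get
\begin{equation*}
  \int_\Omega f\divv\tf\,d\lem + \int_\Omega\tf\,dDf
  = \int_U\tf\,d\lambda_f
  + \sum_{k=1}^n\int_A\theta_k\,f\,\partial_k\tf_k\,d\lem
\end{equation*}
for all $\tf\in\W(U,\R^n)$, where $\lambda_f\in\ba(U)^n$ has core in
$\partial\Omega$ and $0\le\theta_k\le1$.
\end{remark}

In general the last term in \eqref{dt-gg} can neither be dropped nor be
concentrated at the boundary. Both facts are shown in \cite[Section~4.1]{ss},
and the following is a one-dimensional version of an example given there.

\begin{example}\label{dt-ex}
Let $U=(-1,1)$, $F=1$, and
$\Omega=\bigcup_{k\ge1}\big(\frac1{2k+1},\frac1{2k}\big)$. Then
\begin{equation*}
  T_F(\tf)=\sum_{k=1}^\infty
  \Big(\tf\big(\tfrac1{2k}\big)-\tf\big(\tfrac1{2k+1}\big)\Big)\,.
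\end{equation*}
Choose $\tf_j\in C_c^\infty(U)$ with values in $[0,1]$ that equals $1$ near the
points $\frac12,\frac14,\dots,\frac1{2j}$ and $0$ near the rest of
$\partial\Omega$. Then $T_F(\tf_j)=j$, while $D\tf_j$ vanishes near
$\partial\Omega$. So \eqref{int-ss} with $\core\mu_F\subset\partial\Omega$, and
in particular with $\mu_F=0$, would give $j\le\|\lambda_F\|$ for all $j$.
\end{example}

\section{Representation of general traces}
\label{gt}

Let $\Gamma\subset\overline U$ be nonempty and compact. Following \cite{ss}, a
functional $f^*\in\W(U,\R^m)^*$ is called a \emph{trace} on $\Gamma$ if
$\df{f^*}{\tf}=0$ whenever $\tf$ vanishes near $\Gamma$. By \eqref{int-T} and
\eqref{dt-loc}, $T_F$ is a trace on $\partial\Omega$ of norm at most
$\|F\|_{L^1}+|\divv F|(U)$. For a trace $f^*$ and $\delta>0$ we set
\begin{equation*}
  M_\delta := \sup\big\{\df{f^*}{\tf} \;\big|\; \tf\in\W(U,\R^m),\
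  \|\tf\|_{\Gamma,\delta}\le1,\ \|D\tf\|_{\Gamma,\delta}\le1\big\}\,.
\end{equation*}
Multiplying $\tf$ by $\min\{1,(2-2\rho/\delta)^+\}$ does not change
$\df{f^*}{\tf}$. Hence $M_\delta\le(1+2/\delta)\|f^*\|$, and $M_\delta$ is the
supremum that appears in \cite[Section~3.3]{ss}.

\begin{theorem}\label{gt-s1}
Let $f^*$ be a trace on $\Gamma$ and let $\delta>0$. Then there are
$\lambda\in\ba(U)^m$ and $\mu\in\ba(U)^{mn}$ such that
\begin{equation}\label{gt-rep}
  \df{f^*}{\tf} = \int_U\tf\,d\lambda + \int_U D\tf\,d\mu
  \quad\text{for all } \tf\in\W(U,\R^m)
\end{equation}
and
\begin{equation*}
  \core\lambda\subset\Gamma\,, \qquad
  |\mu|(U\setminus\Gamma_\delta)=0\,, \qquad
  \|\lambda\|+\|\mu\|=M_\delta\,.
\end{equation*}
Moreover, \eqref{pm-radon} holds with a Radon measure $\sigma$ on $\Gamma$.
\end{theorem}

\noindent
The representation theorem of \cite[Section~3.3]{ss} gives
$\core\lambda\subset\Gamma$ under hypothesis (L) or (C), and then with the
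bound $cM_\delta$ for a constant $c$ depending on the geometry. We see that
neither the hypothesis nor the constant is needed.

\begin{proposition}\label{gt-s2}
Let $f^*$ be a trace on $\Gamma$.
\begin{itemize}
\item[\rm(1)] There is a representation \eqref{gt-rep} with both cores in
$\Gamma$ if and only if $M:=\liminf_{\delta\downarrow0}M_\delta$ is finite.
\item[\rm(2)] There is a representation \eqref{gt-rep} with $\mu=0$ if and only
if $f^*\le c\,\|\cdot\|_\infty$ for some $c\ge0$. In that case one can also
achieve $\core\lambda\subset\Gamma$.
\end{itemize}
\end{proposition}

\noindent
Assertion (1) is the criterion of \cite{ss} for independence of $\delta$. For
$\mu=0$ two criteria are given there: a bound
$f^*\le c\,\|\cdot\|_{\Gamma,\delta}$ for fixed $\delta$ and, in order to have
$\core\lambda\subset\Gamma$, the same bound uniformly along a sequence
$\delta\downarrow0$. By (2) these two conditions are equivalent.

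\begin{proof}[Proof of Theorem~\ref{gt-s1}]
Let $\tf\in\W(U,\R^m)$ and $a>\|\tf\|_\Gamma$. Let $P$ be the nearest point
projection of $\R^m$ onto $\{|y|\le a\}$ and put $\psi:=P\circ\tf$. Then
$\psi=\tf$ near $\Gamma$. Since $P$ is $1$-Lipschitz, $\psi$ is locally
Lipschitz with $|\partial_j\psi|\le|\partial_j\tf|$ a.e.\ for each $j$. Thus
\begin{equation}\label{gt-trunc}
  \df{f^*}{\tf}=\df{f^*}{\psi}\,, \qquad |\psi|\le a\,, \qquad
  |D\psi|\le|D\tf| \ \text{ a.e.}
\end{equation}
Using the definition of $M_\delta$ and letting $a\downarrow\|\tf\|_\Gamma$, we
get
\begin{equation}\label{gt-key}
  \df{f^*}{\tf} \le
  M_\delta\max\big\{\|\tf\|_\Gamma,\|D\tf\|_{\Gamma,\delta}\big\}\,.
\end{equation}
We apply (HB) with $Y=L^\infty(U,\R^m)\times L^\infty(U,\R^{mn})$,
$S\tf=(\tf,D\tf)$, and
$p(u,v)=M_\delta\max\{\|u\|_\Gamma,\|v\|_{\Gamma,\delta}\}$.
Lemma~\ref{pm-s1}, applied to $\ell(\cdot,0)$, gives $\lambda$ and $\sigma$.
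Since $\ell(0,v)\le M_\delta\|v\|_{\Gamma,\delta}$, the functional
$\ell(0,\cdot)$ is given by some $\mu\in\ba(U)^{mn}$, and
$|\mu|(U\setminus\Gamma_\delta)=0$ by \eqref{pm-var}. This proves
\eqref{gt-rep}. The supremum of $\ell(u,v)$ over $|u|,|v|\le1$ equals
$\|\lambda\|+\|\mu\|$ and is at most $M_\delta$. The opposite inequality
follows from \eqref{gt-rep}, because both measures vanish outside
$\Gamma_\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gt-s2}]
For (1), let $M$ be finite. Passing to the lower limit in \eqref{gt-key} gives
$\df{f^*}{\tf}\le M\max\{\|\tf\|_\Gamma,\|D\tf\|_\Gamma\}$. We apply (HB) as
before, now with $p(u,v)=M\max\{\|u\|_\Gamma,\|v\|_\Gamma\}$, and use
Lemma~\ref{pm-s1} for both $\ell(\cdot,0)$ and $\ell(0,\cdot)$. Conversely, if
both cores lie in $\Gamma$, then \eqref{pm-core} gives
$M_\delta\le\|\lambda\|+\|\mu\|$ for every $\delta>0$.

For (2), a representation with $\mu=0$ gives the bound with $c=\|\lambda\|$.
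Conversely, the bound and \eqref{gt-trunc} give $\df{f^*}{\tf}\le ca$ for every
$a>\|\tf\|_\Gamma$. Hence $f^*\le c\,\|\cdot\|_\Gamma$, and we conclude by (HB)
with $S\tf=\tf\in L^\infty(U,\R^m)$ and Lemma~\ref{pm-s1}.
\end{proof}

\end{document}
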